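# Semiclassical β-ensembles at rational β and isomonodromic tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between matrix model partition functions and isomonodromic deformations is extended from $\beta=2$ to every positive rational $\beta$, for semiclassical weights on complex contours with hard edges. The partition function is shown to be a component of a solution of a linear differential system whose size is independent of the number $n$ of eigenvalues. The coefficients are polynomials in $n$ and in the coefficients of a rank two isomonodromic Lax matrix. For $\beta=2\kappa$ or $2/\kappa$ and weights of Painlevé type, an explicit system of size $\kappa$ is found, whose Wronskian is the tau function up to an elementary factor. For irrational $\beta$, the corresponding finiteness statement is shown to be false.

## 1 Introduction

Bertola, Eynard and Harnad [BEH] studied the partition functions

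$$Z_n=\int_{x_1<\dots<x_n}\prod_{i<j}(x_j-x_i)^\beta\prod_{i=1}^n w(x_i)\,dx_i \tag{1.1}$$

at $\beta=2$, for weights with rational logarithmic derivative. Their contours may have endpoints, so gap probabilities are included. They proved that

$$Z_n=\tau_n\mathcal F_n, \tag{1.2}$$

where $\mathcal F_n$ is an explicit elementary factor and $\tau_n$ is the Jimbo–Miwa–Ueno tau function [JMU] of the $2\times2$ system satisfied by the orthogonal polynomials. The logarithmic derivatives of $\tau_n$ are polynomials in the coefficients of the Lax matrix. Thus $Z_n$ solves a linear system of size one over an isomonodromic solution, given by a single formula for all $n$.

Our aim is to determine the values of $\beta$ for which such a description exists. Uniformity in $n$ is the essential requirement: for any $\beta$, integration by parts gives a linear system for $Z_n$, but its size grows with $n$. We prove three results.

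1. For every rational $\beta=2p/q>0$, the function $Z_n$ is the first component of a solution of
$$\partial_t\mathbf Z=\Omega_t\mathbf Z, \tag{1.3}$$
where $t$ runs over all the deformation parameters. The size of the system is explicit and independent of $n$. The entries of $\Omega_t$ are fixed polynomials in $n$ and in the coefficients of the Lax matrix of [BEH] for a weight built from $w^q$. At $\beta=2$ the size is one (Theorem 4.1).
2. For $\beta=2\kappa$ or $2/\kappa$, with $\kappa$ a positive integer, and weights with one essential parameter, there is an explicit tridiagonal system of size $\kappa$. Formula (1.2) then holds with $Z_n$ replaced by the Wronskian of this system (Theorem 5.1).
3. For every irrational $\beta>0$ there are semiclassical weights for which $Z_n$ satisfies no algebraic differential equation of order at most $n$ (Theorem 6.1). So the first result holds exactly when $\beta$ is rational.

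The earlier work closest to these statements is the following. Formula (1.2) has been extended to other determinantal models [B, BM]. For $\beta=1,4$, the Pfaffian structure gives relations with $\beta=2$ [AvM, W] and Riemann–Hilbert problems [P, L].

Beyond these values, Rumanov [R] found Lax pairs for the soft edge limit at even $\beta$, and a three-component linear system over Painlevé II at $\beta=6$; see also [GIKM, IP]. Wang and Xu [WX] recently represented the Tracy–Widom law for $\beta=2\kappa$, $\kappa\ge3$, by the Hastings–McLeod solution and a $\kappa$-component linear system.

In conformal field theory, Bershtein, Grigorev and Shchechkin [BGS], following [ILT] and a proposal of Teschner, construct solutions of a modified Riemann–Hilbert problem at the central charges corresponding to $\beta=2\kappa$ and $2/\kappa$. Their construction is conditional on analytic properties of conformal blocks. The main theorem here holds at finite $n$, with any number of poles and hard edges, and for all rational $\beta$, including such values as $3$ and $4/3$.

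Some ingredients are borrowed. The observables of Section 3 are screened vertex operators in the sense of Felder [F]. The appearance of Gaussian binomials in such contour integrals is familiar from [FW], and the use of Jack polynomials at rational level from Tsuchiya and Wood [TW]. Equation (5.6) is a quantum Painlevé equation [N]. Systems of the form (6.1) go back to Davis; see [FK].

Section 2 introduces the ensembles, their deformation equations and the rank two system. In Section 3 we construct two averages that behave as a polynomial and its Cauchy transform, and fold them onto that system. Section 4 proves the main theorem. Section 5 identifies the tau function in the Painlevé cases, and Section 6 treats irrational $\beta$.

## 2 Generalized β-ensembles and partition functions

### 2.1 Weights and integration contours

We use the potentials of [BEH], with $\hbar=1$:

$$V(x)=\sum_{J=1}^{d}\frac{t_{0,J}}{J}x^J+\sum_{r=1}^K\left(\sum_{J=1}^{d_r}\frac{t_{r,J}}{J(x-c_r)^J}-\alpha_r\ln(x-c_r)\right). \tag{2.1}$$

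Here $d\ge1$, $d_r\ge0$, the $c_r$ are distinct, and the leading coefficients $t_{0,d}$ and $t_{r,d_r}$ (for $d_r\geq 1$) are nonzero. A *hard edge* is a point $c_r$ with $d_r=\alpha_r=0$.

The *times* are $t_{0,J}$, $t_{r,J}$ and $c_r$; the exponents $\alpha_r$ are constants. Let $\mathcal O$ be the $\mathbb C$-algebra generated by the times and the inverses of the leading coefficients and of the differences $c_r-c_{r'}$. Put

$$A(x)=\prod_r(x-c_r)^{d_r+1},\qquad a=\deg A,\qquad m=a+d-2. \tag{2.2}$$

Then $AV'$ is a polynomial of degree $m+1$ with leading coefficient $t_{0,d}$. We assume $m\ge1$, since $m=0$ gives only the Hermite and Laguerre weights.

Let $\Gamma$ be a finite union of disjoint, simple, oriented, open polygonal arcs $\Gamma_j$ avoiding the $c_r$. Their unbounded edges are to have distinct directions. Each end of an arc must be of one of two kinds:

- it approaches $\infty$, or a point $c_r$ with $d_r\ge1$, in a direction in which the real part of the leading term of $V$ tends to $+\infty$;
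- it approaches a point $c_r$ with $d_r=0$ and $\operatorname{Re}\alpha_r>-1$.

The contours of [BEH] can be chosen in this form. On $\Gamma_j$ set $w=\varkappa_je^{-V}$, with any constant $\varkappa_j$ and any branch of $V$.

Order $\Gamma$ first by $j$ and then along each arc. The components of $\{(x,y)\in\Gamma^2:x<y\}$ are contractible, and we fix a branch of $\ln(y-x)$ on each. For $\beta>0$ and symmetric $F$, define the unnormalized average

$$\langle F\rangle_n=\int_{x_1<\dots<x_n}F\prod_{i<j}(x_j-x_i)^\beta\prod_iw(x_i)\,dx_i,\qquad Z_n=\langle1\rangle_n. \tag{2.3}$$

For holomorphic $F$ the integrand is a closed form vanishing on the faces $x_i=x_{i+1}$. By Stokes' theorem, (2.3) is unchanged by isotopies of $\Gamma$ that avoid the singularities and respect the conditions at the ends. When the $c_r$ vary, the arcs are moved with them.

### 2.2 Loop equations and deformation equations

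Write $s_k=\sum_ix_i^k$. We regard $s_1,s_2,\dots$ as indeterminates with $\deg s_k=k$, while $s_0=n$ is a coefficient of degree zero.

Let $\xi$ be a vector field in the times with coefficients in $\mathcal O$, and let $v\in\mathcal O[x]$. Call $(\xi,v)$ *admissible* if

$$v(c_r)=\xi c_r\ \text{ for all } r,\qquad U:=\xi V+vV'\ \text{ is a polynomial in }x. \tag{2.4}$$

For such a pair and $F\in\mathbb C[s_1,s_2,\dots]$, we have the Schwinger–Dyson identity

$$\xi\langle F\rangle_n=\Big\langle\sum_iv(x_i)\partial_{x_i}F+F\sum_i(v'-U)(x_i)+\beta F\sum_{i<j}\frac{v(x_i)-v(x_j)}{x_i-x_j}\Big\rangle_n. \tag{2.5}$$

To obtain it, shift the times by $\epsilon\xi$, substitute $x_i+\epsilon v(x_i)$ for $x_i$, and differentiate at $\epsilon=0$. By (2.4), these changes multiply $x_i-c_r$ by $1+O(\epsilon)$, which justifies differentiation near $c_r$. At infinity one cuts off $v$ and removes the cutoff afterwards, using the exponential decay of $w$.

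**Lemma 2.1.** *Let $F$ be a monomial in the $s_k$. The following hold in $\mathcal O[n][s_1,s_2,\dots]$, simultaneously for all $n$ and $\Gamma$.*

*(i) For $j>m$, some element of the form $s_jF+(\text{lower degree})$ has zero average.*

*(ii) For each $\xi$ there is an element $\nabla_\xi F$ with $\xi\langle F\rangle_n=\langle\nabla_\xi F\rangle_n$.*

*(iii) There are vector fields $\xi_1,\dots,\xi_m$, independent of $F$, with $\nabla_{\xi_j}F=s_jF+(\text{lower degree})$.*

**Proof.** The expression averaged in (2.5) belongs to the stated ring. It equals $-F\sum_iU(x_i)$ plus terms of degree at most $\deg F+\deg v-1$.

For (i), take $\xi=0$ and $v=-x^{j-m-1}A/t_{0,d}$. Then $U=-x^j+\cdots$ and $\deg v-1=j-d<j$.

For (ii), the pairs $(\partial_{t_{0,J}},0)$ are admissible. Next let $\deg v<a$, and write $v=\sum_iv_{r,i}(x-c_r)^i$. Conditions (2.4) hold if

$$\xi t_{0,J}=0,\qquad \xi c_r=v_{r,0},\qquad \xi t_{r,J}=J\sum_{i=1}^{d_r+1-J}v_{r,i}\,t_{r,J+i-1}. \tag{2.6}$$

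These relations are triangular in $v_{r,0},\dots,v_{r,d_r}$ and invertible over $\mathcal O$. By Hermite interpolation, every $\xi$ therefore belongs to an admissible pair.

For (iii), take $\xi_j=-j\partial_{t_{0,j}}$ if $j\le d$. If $d<j\le m$, use (2.6) with $v=-x^{j-d+1}/t_{0,d}$. Then $U$ is the polynomial part of $vV'$, which is $-x^j+\cdots$. Q.E.D.

### 2.3 The associated rank two system

From here through Section 4, $\beta=2p/q$ with $p,q$ coprime positive integers. Introduce the weight

$$W=w^qA^{q-1}. \tag{2.7}$$

It belongs to the class of Section 2.1, on the same contours, because $AW=(Aw)^q$. Let $\Delta_N=\det\left[\int_\Gamma x^{i+j}W\,dx\right]_{0\le i,j<N}$.

We work with formal Laurent series at $x=\infty$. The symbols $[\,\cdot\,]_+$ and $[\,\cdot\,]_{-1}$ denote the polynomial part and the coefficient of $x^{-1}$. For a polynomial $g$, put

$$C[g](x)=\sum_{k\ge0}x^{-k-1}\int_\Gamma y^kg(y)W(y)\,dy .$$

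If $N\geq1$ and $\Delta_N\neq0$, there are unique polynomials $\pi,\tilde\pi$ such that

$$Y:=\begin{pmatrix}\pi&C[\pi]\\ \tilde\pi&C[\tilde\pi]\end{pmatrix}=\hat Y\,x^{N\sigma_3},\qquad \hat Y=\mathbf 1+O(x^{-1}), \tag{2.8}$$

where $\sigma_3=\operatorname{diag}(1,-1)$. Set $\Psi=YW^{\sigma_3/2}$ and $\mathcal D_N=\Psi'\Psi^{-1}$.

Up to an $x$-independent conjugation, $\mathcal D_N$ is the traceless Lax matrix of [BEH] for the weight $W$. It depends isomonodromically on the times. Its tau function $\tau_N$ equals $\Delta_N$ times an explicit nonvanishing elementary function ([BEH, Theorem 5.1], [B, Theorem 4.1]).

**Lemma 2.2.** *The matrix $A\mathcal D_N$ is a traceless polynomial of degree $m+1$ in $x$, with leading coefficient $-\frac12qt_{0,d}\sigma_3$. Denote its remaining $3(m+1)$ scalar coefficients by $u$. Every coefficient of $\hat Y$, and every time derivative of a component of $u$, is given by an element of $\mathcal O[N,u]$ that is the same for all $N$ and $\Gamma$.*

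**Proof.** Let $\Psi_0=\begin{pmatrix}1&C[1]\\0&1\end{pmatrix}W^{\sigma_3/2}$. Since $C[g]-gC[1]$ is a polynomial, so is $\Psi\Psi_0^{-1}$. Its determinant is $1+O(x^{-1})$, hence equal to $1$.

Take an admissible pair and put $\delta=\xi+v\partial_x$. By (2.4), $\delta A/A$ is a polynomial, and hence so is $U_W=-\delta W/W$. Identity (2.5) for one particle with weight $W$ gives

$$\delta C[1]+U_WC[1]=\int_\Gamma\left(\frac{v(y)+v'(y)(x-y)-v(x)}{(x-y)^2}+\frac{U_W(x)-U_W(y)}{x-y}\right)W(y)\,dy .$$

The right side is a polynomial in $x$. Thus $(\delta\Psi_0)\Psi_0^{-1}$ is a polynomial, and therefore so is

$$(\delta\Psi)\Psi^{-1}=(\delta\hat Y)\hat Y^{-1}+\left(\frac{Nv}{x}-\frac{U_W}{2}\right)\hat Y\sigma_3\hat Y^{-1}. \tag{2.9}$$

The pair $(0,A)$ gives the first assertion and expresses $u$ polynomially in the coefficients of $\hat Y$. Conversely, the recursion for the formal solution at infinity [JMU, §2] expresses these coefficients polynomially in $u$. It divides only by integers and by the difference $qt_{0,d}$ of the leading eigenvalues.

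Finally, $(\xi\hat Y)\hat Y^{-1}=O(x^{-1})$. The vanishing of the negative powers in (2.9) therefore expresses $\xi\hat Y$ polynomially in the coefficients of $\hat Y$. Q.E.D.

## 3 Folding

### 3.1 Screened powers of the characteristic polynomial

Let $f(x)=\prod_i(x-x_i)$. At $\beta=2$, the average $\langle f\rangle_{n-1}$ is an orthogonal polynomial and $\langle1/f\rangle_n$ is its Cauchy transform. We now construct replacements for $1/f$ and $f$.

Put $\lambda=-p-(q-1)\beta$. For a function $G$ on a circle of radius $\rho$ about $x$, define $I_0[G]=1$ and

$$I_r[G]=\int_{\theta_0<\theta_1<\dots<\theta_r<\theta_0+2\pi}\ \prod_{i<j}(z_j-z_i)^\beta\prod_{i=1}^r(z_i-x)^\lambda G(z_i)\,dz_i. \tag{3.1}$$

Here $z_i=x+\rho e^{{\rm i}\theta_i}$, with $\arg(z_i-x)=\theta_i$ and $\arg(z_j-z_i)=\frac12(\theta_i+\theta_j+\pi)$.

If $r=\mu q-1$ for a positive integer $\mu$, then

$$\tfrac12\beta(r-1)+\lambda+1=(\mu-3)p+1,\qquad \lambda+r\beta=(2\mu-3)p.$$

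By the first equality, there is a constant $C_r\ne0$ such that

$$I_r[G]=C_r\int_{[0,2\pi]^r}\prod_{i<j}|e^{{\rm i}\theta_i}-e^{{\rm i}\theta_j}|^\beta\prod_i(z_i-x)^{(\mu-3)p+1}G(z_i)\,d\theta_i. \tag{3.2}$$

Suppose $G$ is holomorphic in the disc and continuous on its closure. By rotation invariance, only the homogeneous part of $\prod_iG(z_i)$ of degree $r((3-\mu)p-1)$ in the variables $z_i-x$ contributes to (3.2). In particular, the integral is independent of $\rho$ and $\theta_0$.

With $\phi=-V+\beta\ln f$ and $G_x(z)=e^{\phi(z)-\phi(x)}$, define, for small $\rho$,

$$X_\mu(x)=f(x)^{(2\mu-3)p}\,I_{\mu q-1}[G_x]. \tag{3.3}$$

**Lemma 3.1.** *We have $X_\mu=0$ for $\mu\ge3$, while $X_1=f^{-p}J_1$ and $X_2=f^pJ_2$. Here $J_\mu$ is a polynomial in $\phi',\phi'',\dots$ with coefficients depending only on $p,q$. If $\phi^{(k)}$ has weight $k$, then $J_\mu$ is homogeneous of weight $\ell_\mu$, where*

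$$\ell_1=(q-1)(2p-1),\qquad \ell_2=(2q-1)(p-1). \tag{3.4}$$

*The coefficient of $(\phi')^{\ell_\mu}$ in $J_\mu$ is nonzero.*

**Proof.** All but the last assertion follow from the homogeneity just noted. The last is trivial if $r=0$.

Otherwise, the coefficient is a nonzero multiple of the scalar product of $(z_1+\dots+z_r)^{\ell_\mu}$ and $(z_1\cdots z_r)^{\ell_\mu/r}$ on the unit torus, with density $\prod_{i<j}|z_i-z_j|^\beta$. The second function is a Jack polynomial with parameter $2/\beta$, and these polynomials are orthogonal for this positive density [M, VI.10]. The first function is a combination of all the Jack polynomials of degree $\ell_\mu$, with positive coefficients [S, Proposition 2.3]. The scalar product is therefore positive. Q.E.D.

For example, $X_1=1/f$ and $X_2=2\pi{\rm i}f$ at $\beta=2$, while $X_1=2\pi{\rm i}\,\phi'/f$ at $\beta=1$. In general, $A^{\ell_\mu}X_\mu$ is a polynomial in $x,x_1,\dots,x_n$ divided by a power of $f$.

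### 3.2 Jumps across the contours

For $x\notin\overline\Gamma$, let $H_{\mu,n}(x)=\langle X_\mu(x)\rangle_n$, with $H_{\mu,n}=0$ for $n<0$. Deforming the contours continues this function analytically across $\Gamma$ from either side. Let $H^+_{\mu,n}$ and $H^-_{\mu,n}$ be its boundary values from the left and from the right. The next proposition is the step that needs $\beta$ to be rational.

**Proposition 3.1.** *On $\Gamma$,*

$$H^+_{2,n}=H^-_{2,n},\qquad H^+_{1,n}-H^-_{1,n}=(-1)^{pq}\,w^q\,H_{2,n-q}. \tag{3.5}$$

**Proof.** Fix $x\in\Gamma$ and a small circle $\Sigma$ about $x$. Push the arc to its left until it passes outside $\Sigma$, touching it at one point $x+\rho e^{{\rm i}\theta_0}$. Averaging over the resulting contour $\Gamma^-$ gives $H^-_{\mu,n}(x)$.

Now insert a counterclockwise circuit of $\Sigma$ at the point of contact. The new contour is a limit of isotopic copies of $\Gamma$ having $x$ on their left. Since $\beta>0$, dominated convergence shows that averaging over it gives $H^+_{\mu,n}(x)$.

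Consider the part of this average in which exactly $k$ points $y_1<\dots<y_k$ lie on $\Sigma$. Fix the other $n-k$ points on $\Gamma^-$, and let $f$ and $G_x$ now refer to those points only. With the branches of (3.1), the factors of the measure involving the $y_l$ are

$$\varepsilon_k\,\omega^k\prod_{i<j}(y_j-y_i)^\beta\prod_lG_x(y_l)\,dy_l.$$

Here $\varepsilon_k$ is an integer power of $e^{{\rm i}\pi\beta k(k-1)}$, and $\omega=w(x)\prod_i(\pm(x-x_i))^\beta$ for certain branches. Whatever these branches are,

$$\omega^q=w(x)^qf(x)^{2p},\qquad \varepsilon_k=1\ \text{ if } q\mid k. \tag{3.6}$$

With $r=\mu q-1$, the observable $X_\mu$ of all $n$ points equals

$$(-1)^{pk}f(x)^{(2\mu-3)p}\prod_l(y_l-x)^{\lambda+r\beta}\ I_r\Big[G_x(z)\prod_l\Big(1-\frac{z-x}{y_l-x}\Big)^\beta\Big],$$

with principal branches in the last product. The argument of $I_r$ is continuous on the closed disc, so the $z_i$ may also be integrated over $\Sigma$.

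Let $y,z\in\Sigma$ have angles $\theta,\theta'\in(\theta_0,\theta_0+2\pi)$. Then

$$\arg(y-x)+\arg\Big(1-\frac{z-x}{y-x}\Big)=\begin{cases}\frac12(\theta+\theta'+\pi),&\theta'<\theta,\\[2pt] \frac12(\theta+\theta'-\pi),&\theta'>\theta.\end{cases}$$

Apart from the prefactors, the joint integrand of the $y_l$ and $z_i$ is therefore that of $I_{r+k}[G_x]$, multiplied by $\zeta=e^{-{\rm i}\pi\beta}$ for each pair in which $y_l$ precedes $z_i$. The sum of these phases over all interlacings of the two ordered sets is a Gaussian binomial coefficient. Integration over $\Sigma$ thus gives

$$(-1)^{pk}\varepsilon_k\,\omega^kf(x)^{(2\mu-3)p}\binom{r+k}{k}_{\!\zeta}I_{r+k}[G_x].$$

Since $\zeta=e^{-2\pi{\rm i}p/q}$ is a primitive $q$-th root of unity,

$$\sum_{k\ge0}\binom{r+k}{k}_{\!\zeta}T^k=\prod_{i=0}^{\mu q-1}(1-\zeta^iT)^{-1}=(1-T^q)^{-\mu}.$$

Only the multiples $k=bq$ contribute. Using (3.6) and integrating over the remaining points, we obtain

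$$H^+_{\mu,n}=\sum_{b\ge0}\binom{\mu+b-1}{b}\big((-1)^{pq}w^q\big)^b\,H^-_{\mu+b,\,n-bq}.$$

As $X_\mu=0$ for $\mu\ge3$, the cases $\mu=2$ and $\mu=1$ are (3.5). Q.E.D.

For $n\ge q$, define

$$P_n=\frac{(-1)^{pq+1}}{2\pi{\rm i}}\big\langle[A^{\ell_2}X_2]_+\big\rangle_{n-q},\qquad N=p(n-q)+\ell_2(m+1)+1. \tag{3.7}$$

Since $A^k\phi^{(k)}=O(x^{k(m+1)})$, we have $\deg P_n<N$.

**Proposition 3.2.** *Let $g$ be a polynomial divisible by $A^{\ell_1}$ such that $gA^{-\ell_2}w^q$ is absolutely integrable on $\Gamma$. Then, for $n\geq q$,*

$$\big\langle[gX_1]_{-1}\big\rangle_n=\int_\Gamma g\,P_n\,A^{-\ell_2}w^q\,dx. \tag{3.8}$$

**Proof.** Both sides remain convergent and holomorphic in the $\alpha_r$ when their real parts are increased. It suffices to prove (3.8) when all $\operatorname{Re}\alpha_r$ are large.

Let $\Phi$ be $gX_1$ or $A^{\ell_2}X_2$. If $x$ is near $c_r$ or near $\infty$, at most one terminal edge of $\Gamma$ is at small angular distance from $x$. Rotate that edge away from $x$ by a fixed small angle. This does not change $\langle\Phi(x)\rangle$.

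On the new contour we have $|x-x_i|\ge\epsilon|x_i-c_r|$ in the first case, and $|x-x_i|\ge\epsilon|x|$ in the second, with $\epsilon>0$ independent of $x$. The first inequality shows that $\langle\Phi(x)\rangle$ is bounded near $c_r$, because $\operatorname{Re}\alpha_r$ is large. The second shows that it has an asymptotic expansion at infinity, uniform in $\arg x$, obtained by averaging the Laurent series term by term.

By Proposition 3.1, $A^{\ell_2}H_{2,n-q}$ has no jump. It is therefore entire, and by Liouville's theorem it equals $\langle[A^{\ell_2}X_2]_+\rangle_{n-q}$.

Apply Cauchy's theorem to $gH_{1,n}$ in a large disc cut along $\Gamma$, and let the radius tend to infinity. This gives

$$2\pi{\rm i}\,\big\langle[gX_1]_{-1}\big\rangle_n=-\int_\Gamma g\,(H^+_{1,n}-H^-_{1,n})\,dx.$$

Substitution of (3.5) proves (3.8). Q.E.D.

### 3.3 Folded form of the averages

Keep $N$ as in (3.7), and let $\mathcal R=\mathcal O[n,u]$. When averages are taken, the indeterminates $u$ are evaluated at the coefficients of $A\mathcal D_N$. Define

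$$M=(\ell_1+\ell_2)m+3(p-1)(q-1)+(p-1)a, \tag{3.9}$$

and define homogeneous polynomials $h_j$ by

$$\sum_{j\ge0}h_jz^j=\exp\Big(p\sum_{k\ge1}\frac{s_kz^k}{k}\Big).$$

**Proposition 3.3.** *For each $j>M$ there is an element $h_j+(\text{lower degree})$ of $\mathcal R[s_1,s_2,\dots]$ whose average vanishes for all $n\ge q$ and all $\Gamma$, wherever $\Delta_N\neq0$.*

**Proof.** Consider the Laurent series $H=\langle A^{\ell_1+p-1}X_1\rangle_n$. Since $\ell_1+p=\ell_2+q$, Proposition 3.2 with $g=x^kA^{\ell_1+p-1}$, $k\ge0$, shows that $H-C[P_n]$ is a polynomial.

By (2.8), $HY_{i1}-P_nY_{i2}$ is then a polynomial for $i=1,2$. Also $P_nY_{i2}=O(x^{-1})$, because $\deg P_n<N$. Hence

$$[HY_{i1}]_+=HY_{i1}-P_nY_{i2}.$$

Eliminate $P_n$ using $\det Y=1$. For $\hat H=x^NH$, the result is the folding relation

$$\hat H=\hat Y_{22}\,[\hat H\hat Y_{11}]_+-\hat Y_{12}\,[\hat H\hat Y_{21}]_+. \tag{3.10}$$

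We next expand $X_1$. The series $x^{-k(d-1)}\phi^{(k)}$ has no positive powers of $x$. Its constant term is $-t_{0,d}$ for $k=1$ and zero for $k>1$, and $s_i$ occurs in it only with the power $x^{-i-kd}$.

By Lemma 3.1, the constant term $c$ of $x^{-\ell_1(d-1)}J_1$ is therefore a unit of $\mathcal O$. For $i\ge1$, the coefficient of $x^{-i}$ in this series has degree less than $i$ in the power sums. Since $f^{-p}=x^{-pn}\sum_jh_jx^{-j}$, it follows that

$$\hat H=c\,x^M\sum_{j\ge0}\langle E_j\rangle_n\,x^{-j},\qquad E_j=h_j+(\text{lower degree})\in\mathcal O[n][s_1,s_2,\dots].$$

The exponent is $N-pn+\ell_1(m+1)+(p-1)a$, which equals $M$ because $\ell_1+\ell_2-pq+1=3(p-1)(q-1)$.

The polynomial parts in (3.10) involve only $\langle E_0\rangle_n,\dots,\langle E_M\rangle_n$. Comparing coefficients and using Lemma 2.2, we get $\langle E_j\rangle_n=\sum_{i\le M}K_{ji}\langle E_i\rangle_n$ with $K_{ji}\in\mathcal R$. The required element is $E_j-\sum_{i\le M}K_{ji}E_i$. Q.E.D.

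## 4 The linear system for the partition function

**Theorem 4.1.** *Let $\beta=2p/q$ with $p,q$ coprime positive integers. Define $N$ and $M$ by (3.7) and (3.9), and put*

$$R=\binom{M+m}{m}.$$

*There are monomials $F_1=1,F_2,\dots,F_R$ in $s_1,\dots,s_m$ and, for each time $t$, an $R\times R$ matrix $\Omega_t$ over $\mathcal O[n,u]$, depending only on $p,q,d,d_r,\alpha_r$, with the following property. For every $n\ge q$ and every choice of the contours and the constants $\varkappa_j$, the vector*

$$\mathbf Z=\big(Z_n,\langle F_2\rangle_n,\dots,\langle F_R\rangle_n\big)^T$$

*satisfies*

$$\partial_t\mathbf Z=\Omega_t\,\mathbf Z \tag{4.1}$$

*wherever $\tau_N\ne0$. Here $\tau_N$ and $u$ are the tau function and the Lax coefficients of the rank two isomonodromic system for $W=w^qA^{q-1}$.*

*The average of any fixed polynomial in the power sums is likewise an $\mathcal O[n,u]$-linear combination of the components of $\mathbf Z$.*

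**Proof.** Let $\mathcal N\subset\mathcal R[s_1,s_2,\dots]$ be the $\mathcal R$-module of elements whose averages vanish for all $n\geq q$ and all contours, wherever $\Delta_N\ne0$. By Lemma 2.2, the operators $\nabla_\xi$ extend to $\mathcal R[s_1,s_2,\dots]$ by the Leibniz rule. The identity $\xi\langle F\rangle_n=\langle\nabla_\xi F\rangle_n$ persists, so they preserve $\mathcal N$.

Apply $\nabla_{\xi_1},\dots,\nabla_{\xi_m}$ repeatedly to the elements of Proposition 3.3. By Lemma 2.1(iii), this produces an element of $\mathcal N$ with leading part $h_jF$, for every $j>M$ and every monomial $F$ in $s_1,\dots,s_m$. Lemma 2.1(i) supplies the leading parts $s_jF$, for $j>m$ and every monomial $F$. Consequently every nonzero homogeneous element of the ideal

$$\mathcal I=(h_{M+1},\dots,h_{M+m},\,s_{m+1},s_{m+2},\dots)\subset\mathbb C[s_1,s_2,\dots]$$

is the leading part of an element of $\mathcal N$.

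We compute the codimension of $\mathcal I$. After setting $s_j=0$ for $j>m$, we have

$$jh_j=p\sum_{k=1}^m s_kh_{j-k}.$$

At a common zero of $h_{M+1},\dots,h_{M+m}$, all later $h_j$ therefore vanish. Then $\exp(p\sum_{k\le m}s_kz^k/k)$ is a polynomial without zeros, which forces $s_1=\dots=s_m=0$.

These $m$ weighted homogeneous polynomials thus form a regular sequence in $\mathbb C[s_1,\dots,s_m]$. The quotient by $\mathcal I$ has Hilbert series

$$\prod_{k=1}^m\frac{1-z^{M+k}}{1-z^k},$$

and hence dimension $R$. Choose a monomial basis $F_1=1,\dots,F_R$ of this quotient.

By induction on the degree, every element of $\mathcal R[s_1,s_2,\dots]$ is congruent modulo $\mathcal N$ to an $\mathcal R$-linear combination of the $F_i$. This proves the last assertion. Applied to $\nabla_{\partial_t}F_i$, it gives (4.1). Q.E.D.

At $\beta=2$ we have $W=w$, $N=n$, $M=0$ and $R=1$, and (4.1) is the differential form of (1.2). For $\beta=2/\kappa$ the size is $\binom{\kappa m}{m}$.

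**Corollary 4.1.** *Let $\beta$ be rational, $n\ge q$ and $\tau_N\not\equiv0$. Then $Z_n$ and all its derivatives generate a field of transcendence degree at most $R+3(m+1)$ over the rational functions of the times. In each time, $Z_n$ therefore satisfies an algebraic differential equation whose order is bounded independently of $n$.*

**Proof.** By Theorem 4.1 and Lemma 2.2, the field generated by the times, $u$ and $\mathbf Z$ is closed under differentiation. Q.E.D.

**Remark 4.1.** The condition $\tau_N\not\equiv0$ is automatic if $\Gamma\subset\mathbb R$ and $w\not\equiv0$. Suppose $\Delta_N\equiv0$. Lemma 2.1 for $\beta=2$ and weight $W$ shows, by induction on the degree, that all $N$-particle polynomial averages vanish. Taking Schur polynomials, all maximal minors of the $N\times\infty$ moment matrix vanish. So all moments of $gW$ vanish for some polynomial $g\neq0$. This is impossible, since the Fourier transform of $gW$ is analytic in a strip and not identically zero.

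## 5 Isomonodromic tau function

### 5.1 Weights of Painlevé type

Let $m=1$, so that $(a,d)$ is $(0,3)$, $(1,2)$ or $(2,1)$. These weights are associated with Painlevé II, IV, and V or III, respectively. Put $t=-t_{0,1}$, so that $\partial_t\langle F\rangle_n=\langle s_1F\rangle_n$. Write

$$A=A_2x^2+A_1x+A_0,\qquad B:=AV'-A'=B_2x^2+B_1x+B_0.$$

For a positive integer $\kappa$ and $n\geq1$, we consider two cases.

**Case I:** $\beta=2/\kappa$ and $q=\kappa$. Take $W=w^\kappa A^{\kappa-1}$ and $n\ge\kappa-1$.

**Case II:** $\beta=2\kappa$ and $q=1$. Here an integer shift of the exponents of $W$ makes the system smaller. Factor $A=A_{\rm e}A_{\rm s}$, where the monic polynomial $A_{\rm e}$ has the hard edges as its roots. Let $L$ be their number and $c_{\rm e}$ their sum. Assume $\operatorname{Re}\alpha_r>\kappa-2$ at all other endpoints with $d_r=0$. Take

$$W=w\,(A_{\rm e}/A_{\rm s})^{\kappa-1},\qquad k_0=\kappa n-(\kappa-1)L-1,$$

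and assume $k_0\ge0$.

In this section $\Delta_k$ and $\tau_k$ refer to these weights. As in [BEH], we assume that the monic orthogonal polynomials $\pi_k=x^k-S_kx^{k-1}+\cdots$ exist. Since $\partial_tW=qxW$, we have the standard Toda relations

$$S_k=\frac1q\,\partial_t\ln\Delta_k,\qquad \partial_t\pi_k=-q\gamma_k^2\pi_{k-1},\qquad \gamma_k^2=\frac{\Delta_{k+1}\Delta_{k-1}}{\Delta_k^2}, \tag{5.1}$$

with $\gamma_0=0$. Define $\hat B=\hat B_2x^2+\hat B_1x+\hat B_0$ by $(AW)'=-\hat BW$, so that $\hat B_2=qB_2$, and set

$$\epsilon_k=\frac{A_2k(k-1)-\hat B_1k}{\hat B_2}.$$

The $\epsilon_k$ are explicit rational functions of the times.

### 5.2 The Wronskian formula

**Theorem 5.1.** *There are functions $y_0=Z_n,y_1,\dots,y_{\kappa-1}$ satisfying the following system, with $y_{-1}=y_\kappa=0$. In Case I, with $k=n-j$,*

$$\partial_ty_j=-(j+1)y_{j+1}+\big[(j+1)S_k-jS_{k+1}+\epsilon_n-\epsilon_k\big]y_j+(\kappa-j)\gamma_{k+1}^2y_{j-1}. \tag{5.2}$$

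*In Case II, with $k=k_0+j$,*

$$\kappa\,\partial_ty_j=(j+1)y_{j+1}+\big[(j+1)S_{k+1}-jS_k+\epsilon_{k_0}-\epsilon_k+(\kappa-1)c_{\rm e}\big]y_j-(\kappa-j)\gamma_k^2y_{j-1}. \tag{5.3}$$

*Hence $Z_n$ solves a scalar linear equation of order $\kappa$. Up to a factor independent of $t$, its Wronskian is, respectively,*

$$\Delta_{n-\kappa+1}\exp\int\sum_{j=0}^{\kappa-1}(\epsilon_n-\epsilon_{n-j})\,dt,\qquad \Delta_{k_0+\kappa}\exp\int\Big((\kappa-1)c_{\rm e}+\frac1\kappa\sum_{j=0}^{\kappa-1}(\epsilon_{k_0}-\epsilon_{k_0+j})\Big)dt.$$

*It is therefore an explicit elementary multiple of the tau function $\tau_{n-\kappa+1}$ or $\tau_{k_0+\kappa}$.*

**Proof.** The operator $\mathcal L=A\partial_x^2-\hat B\partial_x$ is symmetric with respect to $W$ and raises degrees by at most one. It is thus tridiagonal in the basis $\pi_k$. For $\mathcal H_\nu=\hat B_2^{-1}\mathcal L+\nu x$, symmetry and comparison of the two highest coefficients give

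$$\mathcal H_\nu\pi_k=(\nu-k)\pi_{k+1}+\big[(\nu-k)S_{k+1}-(\nu-k+1)S_k+\epsilon_k\big]\pi_k+(\nu-k+1)\gamma_k^2\pi_{k-1}. \tag{5.4}$$

Apply (2.5), coefficientwise in $1/x$, with $\xi=0$, $v(y)=A(y)/(x-y)$ and $F=f(x)^\mu$ for an integer $\mu$. Writing $\psi=f'/f$ and using partial fractions, we obtain

$$\Big\langle f^\mu\Big[(1-\mu)\big(nA_2-(A\psi)'\big)+\tfrac\beta2\big(A(\psi^2+\psi')-n(n-1)A_2\big)-B\psi+B_2(nx+s_1)+nB_1\Big]\Big\rangle_n=0. \tag{5.5}$$

For $\mu=1$ and any $\beta>0$, this says that $P=\langle f\rangle_n$ satisfies

$$\tfrac\beta2\big(AP''-n(n-1)A_2P\big)-BP'+n(B_2x+B_1)P+B_2\partial_tP=0. \tag{5.6}$$

*Case I.* By Lemma 3.1, $X_2$ is a nonzero constant multiple of $f$. For $n+\kappa$ particles, $A^{\kappa-1}X_1=O(x^{-n+\kappa-2})$. Proposition 3.2 therefore gives $\int_\Gamma gPW\,dx=0$ for $\deg g\le n-\kappa$. It follows that

$$P=\sum_{j=0}^{\kappa-1}y_j\pi_{n-j},\qquad y_0=Z_n.$$

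Since $\hat B=\kappa B$, equation (5.6) reads $\partial_tP=(\epsilon_n-\mathcal H_n)P$. Substitution of (5.1) and (5.4) gives (5.2).

*Case II.* Here $X_1=f^{-\kappa}$, and $X_2$ is a constant multiple of $w^{-1}f^{-\kappa}\partial_x^{\kappa-1}(wf^{2\kappa})$. Thus $A_{\rm s}^{\kappa-1}X_2$ is already a polynomial, and $P_n=A_{\rm e}^{\kappa-1}\tilde P$ with $\deg\tilde P\le k_0+\kappa-1$. By Proposition 3.2, for every polynomial $g$,

$$\Lambda(g):=\big\langle[gA_{\rm e}^{\kappa-1}f^{-\kappa}]_{-1}\big\rangle_n=\int_\Gamma g\tilde PW\,dx.$$

Put $y_j=\Lambda(\pi_{k_0+j})$. Orthogonality gives $y_j=0$ for $j\ge\kappa$. The expansion

$$A_{\rm e}^{\kappa-1}f^{-\kappa}=x^{-k_0-1}\Big(1+\frac{\kappa s_1-(\kappa-1)c_{\rm e}}{x}+\cdots\Big)$$

gives $y_j=0$ for $j<0$, and

$$y_0=Z_n,\qquad y_1=\kappa\,\partial_tZ_n-\big((\kappa-1)c_{\rm e}+S_{k_0+1}\big)Z_n. \tag{5.7}$$

For $\mu=-\kappa$, equation (5.5) says that $H=\langle f^{-\kappa}\rangle_n$ satisfies

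$$AH''+\big(B+(\kappa+1)A'\big)H'+(\kappa nB_2x+*)H+\kappa B_2\partial_tH=0,$$

where $*$ denotes terms independent of $x$. Multiply by $\tilde g=A_{\rm e}^{\kappa-1}g$, take the coefficient of $x^{-1}$, and integrate by parts. The derivative terms produce

$$A\tilde g''-\big(B+(\kappa-1)A'\big)\tilde g'-(B'+\kappa A'')\tilde g=A_{\rm e}^{\kappa-1}\big(\mathcal L+\Theta-B'-\kappa A''\big)g,$$

where

$$\Theta=(\kappa-1)\frac{(A_{\rm s}A_{\rm e}'\,wA_{\rm s}^{1-\kappa})'}{wA_{\rm s}^{1-\kappa}}=-(\kappa-1)LB_2x+*.$$

Since $\kappa n-2-(\kappa-1)L=k_0-1$, we conclude that

$$\kappa(\partial_t\Lambda)(g)=\Lambda\big((c-\mathcal H_{k_0-1})g\big)$$

for a rational function $c$ of the times.

With (5.1) and (5.4), this is (5.3) with $c$ in place of $\epsilon_{k_0}+(\kappa-1)c_{\rm e}$. Comparing the equation for $j=0$ with (5.7) shows that these two quantities agree, unless $Z_n\equiv0$. In that event all $y_j$ vanish and (5.3) holds trivially.

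*The Wronskian.* In both systems, $y_j$ is a nonzero constant multiple of $\partial_t^jy_0$ plus lower derivatives. The Wronskian of the scalar equation is therefore a constant multiple of the exponential of the integrated trace of the system.

The terms of the trace containing the $S_k$ telescope. They give $\kappa S_{n-\kappa+1}=\partial_t\ln\Delta_{n-\kappa+1}$ in Case I, and $S_{k_0+\kappa}=\partial_t\ln\Delta_{k_0+\kappa}$ in Case II. This proves the displayed formulae. The last assertion is the theorem of [BEH] applied to $W$. Q.E.D.

For $\kappa=1$ the Wronskian is $Z_n$ itself, as in (1.2).

**Remark 5.1.** For $w=e^{-x^2+tx}$ on $(-\infty,0)$, the function $e^{-nt^2/4}Z_n$ is a constant multiple of the probability that the largest eigenvalue of the Gaussian $\beta$-ensemble with weight $e^{-x^2}$ is below $-t/2$. Theorem 5.1 gives an equation of order $\kappa$ over Painlevé IV for this distribution, for $\beta=2\kappa$ and for $\beta=2/\kappa$. The even case is a finite-$n$ analogue of the soft edge systems of [R, WX].

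## 6 Irrational β

Take $w=x^{b_1-1}(1-x)^{b_2-1}e^{tx}$ on $(0,1)$, with $b_1,b_2>0$. For rational $\beta$, the weight (2.7) has constant sign when $t$ is real, so $\Delta_N\ne0$. The argument of Corollary 4.1 then gives differential equations for $Z_n(t)$ of bounded order. For any irrational $\beta$, the next theorem applies to almost all $b_1,b_2$.

**Theorem 6.1.** *If $1,\beta,b_1,b_2$ are linearly independent over $\mathbb Q$ and $n\geq1$, then $Z_n,\partial_tZ_n,\dots,\partial_t^nZ_n$ are algebraically independent over $\mathbb C(t)$.*

**Proof.** Expand $P=\langle f\rangle_n$ in the basis $\eta_k=x^{n-k}(x-1)^k$, $0\le k\le n$. Equation (5.6) becomes

$$t\,\partial_tP=(tK_1+K_0)P, \tag{6.1}$$

where

$$K_1\eta_k=k\eta_k,\qquad K_0\eta_k=\lambda_k^+(\eta_{k+1}-\eta_k)+\lambda_k^-(\eta_{k-1}-\eta_k),$$

$$\lambda_k^+=(n-k)\big(b_1+\tfrac\beta2(n-k-1)\big),\qquad \lambda_k^-=k\big(b_2+\tfrac\beta2(k-1)\big).$$

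In the basis $x^j$, the operator $K_0$ is triangular, with eigenvalues

$$\tfrac\beta2\big(j(j-1)-n(n-1)\big)+(b_1+b_2)(j-n).$$

At infinity, (6.1) has formal solutions

$$e^{kt}t^{\delta_k}\big(\eta_k+O(t^{-1})\big),\qquad \delta_k=-\lambda_k^+-\lambda_k^-. \tag{6.2}$$

The $\delta_k$ and the eigenvalues of $K_0$ are all integer combinations of $b_1,b_2,\beta/2$.

Let $G$ be the differential Galois group of (6.1) over $\mathbb C(t)$, and let $G^0$ be its identity component. We use the Galois correspondence, and the inclusion in $G$ of the Galois group over $\mathbb C((t^{-1}))$ [vdPS].

*Step 1: $G^0$ acts irreducibly.* Its fixed field is a finite extension of $\mathbb C(t)$ unramified outside $0,\infty$, hence equal to $\mathbb C(t^{1/h})$ for some $h$.

Suppose $G^0$ preserves a nonzero proper space of solutions. The exterior product of a basis then has the form $\chi(t)Q(t)$, where $\chi$ is scalar and the components of $Q$ are polynomials in $t^{1/h}$ without common zero. Letting $K_0,K_1$ act as derivations, we have

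$$(t\,\partial_t\ln\chi)\,Q=(tK_1+K_0)Q-t\,\partial_tQ.$$

Thus $t\,\partial_t\ln\chi$ is a polynomial in $t^{1/h}$. Its constant term $\rho$ is a sum of eigenvalues of $K_0$.

At infinity, $\chi Q$ is a constant linear combination of exterior products of the solutions (6.2), whose leading vectors are linearly independent. Hence $\chi$ is a constant multiple of $e^{kt}t^\rho$ for an integer $k$, and $\rho+\deg_tQ$ is a sum of some of the $\delta_l$. The rational number $\deg_tQ$ is therefore an integer combination of $b_1,b_2,\beta/2$, and so it is zero.

It follows that $Q$ represents a constant subspace invariant under both $K_1$ and $K_0$. Invariance under $K_1$ means that it is spanned by some of the $\eta_k$. Since $\lambda_k^+>0$ for $k<n$ and $\lambda_k^->0$ for $k>0$, it contains all of them. This is a contradiction.

*Step 2: $G$ contains $SL_{n+1}$.* The identity component of the Galois group over $\mathbb C((t^{-1}))$ is a torus acting on (6.2) by characters $\chi_k$. A product $\prod_k\chi_k^{n_k}$ is trivial exactly when $\sum_kn_kk=0$ and $\sum_kn_k\delta_k\in\mathbb Q$.

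Now $\delta_k+\beta k^2$ is an affine function of $k$. If $\chi_k/\chi_l=\chi_{k'}/\chi_{l'}$ with $k\neq l$, then

$$k-l=k'-l',\qquad \beta(k-l)(k+l-k'-l')\in\mathbb Q.$$

Since $\beta$ is irrational, $(k,l)=(k',l')$. So the characters $\chi_k/\chi_l$, $k\ne l$, are nontrivial and distinct.

The Lie algebra of $G$ is stable under this torus. It is therefore spanned by diagonal matrices and some off-diagonal matrix units. By Step 1, the directed graph of these units is strongly connected. Commutators then give all the off-diagonal units, and hence $\mathfrak{sl}_{n+1}$.

*Step 3: algebraic independence.* The $G$-orbit of the nonzero solution $P$ has dimension $n+1$. By the Galois correspondence, its $n+1$ components are algebraically independent over $\mathbb C(t)$.

Their $\mathbb C(t)$-span is an irreducible differential module. It contains their sum $Z_n\neq0$, which therefore generates it. Thus $Z_n,\dots,\partial_t^nZ_n$ form another basis of this span, and they too are algebraically independent. Q.E.D.

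Two remarks on the scope of these results complete the paper.

**Remark 6.1 (Other isomonodromic systems).** Take isomonodromic systems of bounded rank and bounded total pole order, with times algebraic in $t$. Their coefficients and tau functions, together with solutions of auxiliary linear systems of bounded size, generate differential fields of bounded transcendence degree. Theorem 6.1 therefore excludes, for its weights, every algebraic expression of $Z_n$ through such data with bounds independent of $n$.

**Remark 6.2 (Limitations).** The size $R$ in Theorem 4.1 is not always minimal, as Case II of Theorem 5.1 shows. For $\beta=2\kappa$ and $2/\kappa$, the count of conformal blocks in [BGS] suggests that the minimal size is $\kappa^m$. Since the components of $\mathbf Z$ may satisfy further relations, the matrices $\Omega_t$ are not asserted to have zero curvature. The Wronskian identity has been proved only in the cases of Section 5, and no limit $n\to\infty$ has been taken.

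## References

[AvM] M. Adler, P. van Moerbeke, Toda versus Pfaff lattice and related polynomials, *Duke Math. J.* 112 (2002), 1–58.

[B] M. Bertola, Moment determinants as isomonodromic tau functions, *Nonlinearity* 22 (2009), 29–50.

[BEH] M. Bertola, B. Eynard, J. Harnad, Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions, *Commun. Math. Phys.* 263 (2006), 401–437; arXiv:nlin/0410043.

[BGS] M. Bershtein, A. Grigorev, A. Shchechkin, $(1,k)$ CFT and RH problem with the $c=-2$ case, arXiv:2607.18120.

[BM] M. Bertola, O. Marchal, The partition function of the two-matrix model as an isomonodromic tau-function, arXiv:0809.1598.

[F] G. Felder, BRST approach to minimal models, *Nucl. Phys. B* 317 (1989), 215–236.

[FK] P. J. Forrester, S. Kumar, Differential recurrences for the distribution of the trace of the $\beta$-Jacobi ensemble, arXiv:2011.00787.

[FW] G. Felder, C. Wieczerkowski, Topological representations of the quantum group $U_q(sl_2)$, *Commun. Math. Phys.* 138 (1991), 583–605.

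[GIKM] T. Grava, A. Its, A. Kapaev, F. Mezzadri, On the Tracy–Widom$_\beta$ distribution for $\beta=6$, arXiv:1607.01351.

[ILT] N. Iorgov, O. Lisovyy, J. Teschner, Isomonodromic tau-functions from Liouville conformal blocks, arXiv:1401.6104.

[IP] A. Its, A. Prokhorov, On $\beta=6$ Tracy–Widom distribution and the second Calogero–Painlevé system, arXiv:2010.06733.

[JMU] M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, *Physica D* 2 (1981), 306–352.

[L] A. Little, A Riemann–Hilbert approach to skew-orthogonal polynomials of symplectic type, *SIGMA* 20 (2024), 076.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[N] H. Nagoya, Hypergeometric solutions to Schrödinger equations for the quantum Painlevé equations, *J. Math. Phys.* 52 (2011), 083509.

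[P] V. U. Pierce, A Riemann–Hilbert problem for skew-orthogonal polynomials, *J. Comput. Appl. Math.* 215 (2008), 230–241.

[R] I. Rumanov, Classical integrability for beta-ensembles and general Fokker–Planck equations, arXiv:1306.2117; Painlevé representation of Tracy–Widom$_\beta$ distribution for $\beta=6$, arXiv:1408.3779.

[S] R. P. Stanley, Some combinatorial properties of Jack symmetric functions, *Adv. Math.* 77 (1989), 76–115.

[TW] A. Tsuchiya, S. Wood, On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level, arXiv:1302.6435.

[vdPS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[W] H. Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, *J. Stat. Phys.* 94 (1999), 347–363.

[WX] D. Wang, S.-X. Xu, The Tracy–Widom distribution for $\beta=2n$ and the matrix Painlevé II equation, arXiv:2612.26475.
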